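\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Counting Proof of Bounded Incentives\\ in the Probabilistic Serial Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Probabilistic Serial mechanism assigns items fairly and efficiently, but an agent can sometimes profit from a false report.
Wang, Wei, and Zhang proved that, with $n$ agents and $m\le n$ items, a false report multiplies the agent's utility by at most $\frac32$, and that this constant is tight.
Their proof is a case analysis of several auxiliary eating processes.
We give a proof that fits on one page and uses no auxiliary process.
It singles out one set of items that the false report delays, and counts the agents eating from this set with and without the manipulation.
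The same count gives the bound $\frac32$ whenever $m\le\frac32 n$, and the known bound $2$ for all $m$ and $n$.
\end{abstract}

\section{Introduction}
In the \emph{random assignment problem}~\cite{HZ79}, items are shared among agents, without payments, on the basis of the preferences that the agents report.
A standard solution is the Probabilistic Serial mechanism of Bogomolnaia and Moulin~\cite{BM01}, in which all agents eat their favorite available items at the same speed.
Its outcome is ordinally efficient and envy-free with respect to the reports.
The reports need not be sincere, however. An agent may do better by competing for popular items first and returning to its favorite later.

The \emph{incentive ratio}~\cite{CDZ11,CDZZ12} measures how much such behavior can pay. It is the worst-case factor by which one agent can raise its utility while the other reports stay fixed.
This paper gives a new proof of the following result of Wang, Wei, and Zhang~\cite{WWZ20}.

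\medskip
{\bf Theorem:} If there are at least as many agents as items, then no misreport in the Probabilistic Serial mechanism gives an agent more than $\frac32$ times its truthful utility. The constant $\frac32$ cannot be lowered.
\medskip

Both the original proof and ours first reduce to an agent who cares only about its total share of a set $S$ of its top items. Under truthful reporting, this share equals the time $T$ at which $S$ runs out.
From there, the proof in~\cite{WWZ20} removes the manipulator, pauses and resumes other agents, and estimates the resulting delays item by item.
It treats three ranges of $T$ separately. The range $\frac12\le T<\frac23$ needs a division of time into phases and two further cases.

We do not estimate the delay of any item.
Let $D$ be the set of items that run out by time $T$ under truthful reporting and last longer under the manipulation.
Before time $T$, the manipulation lowers the number of agents eating from $D$ by at most one.
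After time $T$, it raises this number by at least two whenever the manipulator is eating from $S$.
The total amount eaten from $D$ does not change, so the manipulator can eat from $S$ for at most $T/2$ additional time.

\subsection{Related Work}
The closest work is~\cite{WWZ20}. From it we take the reduction to top sets (Lemma~\ref{reduction}), the use of the time $T$, and the preference profile in Section~\ref{tight}. We prove all that we use.
For unrestricted numbers of agents and items the incentive ratio is $2$; see the journal version by Huang, Wang, Wei, and Zhang~\cite{HWWZ24}, and Li, Sun, and Xing~\cite{LSX24}.\footnote{Our description of the earlier proof refers to the arXiv text of~\cite{WWZ20}. We know of no shorter proof of the bound $\frac32$, but we have not had access to the full texts of~\cite{HWWZ24,LSX24}.}
Huang, Tao, Yang, and Zhou~\cite{HTYZ25} studied the corresponding question for coalitions.

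Aziz et al.~\cite{AGMMNW15} showed that finding a utility-maximizing report is NP-hard.
Kojima and Manea~\cite{KM10} showed that, for a fixed utility function, truthful reporting is dominant once every item has enough copies. Their analysis also bounds the effect of one agent on the eating process.

For picking sequences, the discrete analogue of eating, Xiao and Ling~\cite{XL20} proved a factor of $2$. Tao and Yang~\cite{TY23} extended this bound for Round-Robin beyond additive valuations.
Comparing two runs in which only one agent creates a discrepancy is a familiar idea in this line of work, and our count before time $T$ is an instance of it.
Likewise, the preference argument in Lemma~\ref{stay} is akin to the one behind the monotonicity statement~\cite[Lemma~2]{WWZ20}.
What we add is that one set $D$ serves both for this comparison and for finding a second eater after time $T$. The second eater is what turns $2$ into $\frac32$.

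\section{Preliminaries}
There are $n$ agents and a set $O=\{o_1,\dots,o_m\}$ of divisible items, with one unit of each. Every agent $i$ reports a strict order $\succ_i$ on $O$.
Starting at time $0$, every agent eats, at unit speed, the available item that it ranks highest, and it receives whatever it eats.
All items are gone at time $m/n$, so every agent receives a total amount of $m/n$.

We take agent 1 to be the manipulator and fix the reports of the other agents.
The true order of agent 1 is $o_1\succ_1\cdots\succ_1 o_m$, and its values for these items are $a_1\ge\cdots\ge a_m\ge0$.
It reports $\succ_1$ in the \emph{truthful run}, and an arbitrary order $\succ_1'$ in the \emph{manipulated run}.

In the truthful run, let $\tau(o)$ be the time at which item $o$ runs out, so that $o$ is available at time $t$ exactly when $t<\tau(o)$.
Let $x(B)$ be the amount that agent 1 receives from a set $B\subseteq O$. This is also the length of time it spends eating from $B$. Its utility is $u=\sum_j a_j\,x(\{o_j\})$.
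We write $\tau'$, $x'$, and $u'$ for the same quantities in the manipulated run, where $u'$ is still computed with the true values.
The \emph{incentive ratio} on a class of instances is the least $c$ such that $u'\le c\,u$ for every instance in the class and every report $\succ_1'$.

\medskip
{\bf Example}~\cite{BM01}{\bf :}
Take three agents with the orders
\[
1:\ o_1\succ o_2\succ o_3,\qquad 2:\ o_2\succ o_1\succ o_3,\qquad 3:\ o_2\succ o_3\succ o_1 .
\]
The items $o_1,o_2,o_3$ run out at times $\frac34,\frac12,1$.
If agent 1 swaps its top two items, these times become $\frac56,\frac13,1$.
The swap delays $o_1$ and raises agent 1's share of $\{o_1,o_2\}$ from $\frac34$ to $\frac56$.

\section{Incentive Ratio Upper Bound}
We begin by replacing utilities with shares of the top sets $S_k=\{o_1,\dots,o_k\}$.

\begin{lemma}\label{reduction}
If $x'(S_k)\le c\,x(S_k)$ for $k=1,\dots,m$, then $u'\le c\,u$.
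\end{lemma}
\begin{proof}
Put $a_{m+1}=0$. Then $u=\sum_{k=1}^m(a_k-a_{k+1})\,x(S_k)$ and $u'=\sum_{k=1}^m(a_k-a_{k+1})\,x'(S_k)$, and all the coefficients are nonnegative.
\end{proof}

Fix a top set $S=S_k$ and let $T=\max_{o\in S}\tau(o)$.
In the truthful run agent 1 eats from $S$ until all of $S$ is gone, so $x(S)=T$.
Define the set of \emph{delayed items} by
\[
D=\{\,o\in O:\ \tau(o)\le T \ \text{ and }\ \tau(o)<\tau'(o)\,\}.
\]
This set may contain items outside $S$. The next lemma says that the manipulation cannot draw another agent away from it.

\begin{lemma}\label{stay}
Suppose that an agent $i\ne1$ eats an item $o\in D$ at time $s$ in the truthful run.
Then, in the manipulated run, agent $i$ eats from $D$ at every time $t$ with $s\le t<\tau'(o)$.
\end{lemma}
\begin{proof}
Let $p$ be the item that $i$ eats at time $t$ in the manipulated run. Since $o$ is available then, either $p=o\in D$ or $p\succ_i o$.
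In the latter case $p$ was gone at time $s$ in the truthful run, because $i$ was eating $o$.
Hence $\tau(p)\le s<\tau(o)\le T$ and $\tau(p)\le s\le t<\tau'(p)$, so $p\in D$.
\end{proof}

\begin{theorem}\label{main}
If $m\le n$, then $u'\le\frac32u$.
\end{theorem}
\begin{proof}
By Lemma~\ref{reduction}, it suffices to show that $x'(S)\le\frac32T$. Since $x'(S)\le m/n\le1$, we may assume that $T<1$.
Let $y$ be the length of time that agent 1 spends eating from $S$ from time $T$ onward in the manipulated run. Then $x'(S)\le T+y$.

Let $N(t)$ and $N'(t)$ be the numbers of agents eating from $D$ at time $t$ in the truthful run and the manipulated run, respectively.

\emph{Before time $T$.}
If an agent $i\ne1$ eats an item $o\in D$ at time $t$ in the truthful run, then $t<\tau(o)<\tau'(o)$. By Lemma~\ref{stay} with $s=t$, this agent also eats from $D$ at time $t$ in the manipulated run. Thus $N'(t)-N(t)\ge-1$.

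\emph{From time $T$ onward.}
Here $N(t)=0$ by the definition of $D$, so $N'(t)-N(t)\ge0$.
Suppose that agent 1 eats an item $o\in S$ at such a time $t$ in the manipulated run. Then $\tau(o)\le T\le t<\tau'(o)$, so $o\in D$.
Since $\tau(o)\le T<1$, agent 1 did not eat all of $o$ in the truthful run. Some agent $i\ne1$ therefore ate $o$ in that run, at a time $s<\tau(o)\le t$.
By Lemma~\ref{stay}, agent $i$ eats from $D$ at time $t$ in the manipulated run, as does agent 1.
Thus $N'(t)-N(t)\ge2$ on a set of times $t\ge T$ of total length $y$.

Each run consumes exactly $|D|$ units from $D$. Therefore
\[
0=\int_0^{m/n}\bigl(N'(t)-N(t)\bigr)\,dt\ \ge\ -T+2y ,
\]
and $x'(S)\le T+y\le\frac32T$.
\end{proof}

The upper bound is now proved. The hypothesis $m\le n$ served only to dispose of the case $T\ge1$, so the argument gives a little more.

\begin{corollary}\label{general}
For all $m$ and $n$, the incentive ratio is at most $\min\{2,\max\{\frac32,\frac mn\}\}$. In particular, it is at most $\frac32$ whenever $m\le\frac32n$.
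\end{corollary}
\begin{proof}
If $T<1$, the proof above gives $x'(S)\le\frac32T$.
If $T\ge1$, then $x'(S)\le\frac mn\le\frac mnT$. In this case we can also repeat the count with agent 1 alone from time $T$ onward. This gives $0\ge-T+y$, and so $x'(S)\le2T$.
Now apply Lemma~\ref{reduction}.
\end{proof}

\section{The Tight Bound Example}\label{tight}
For completeness, we check that $\frac32$ cannot be lowered, using the profile from~\cite{WWZ20}.
Let $n=m=2q+2$ with $q\ge1$, and take the orders
\begin{center}
\begin{tabular}{rl}
agents $1,2$: & $o_1\succ o_2\succ\cdots\succ o_n$,\\
agents $3,\dots,n$: & $o_2\succ\cdots\succ o_n\succ o_1$.
\end{tabular}
\end{center}
Agent 1 has value $1$ for each of $o_1,\dots,o_{q+1}$ and value $0$ for the rest.
In the truthful run, agents 1 and 2 finish $o_1$ at time $\frac12$, just as the other $2q$ agents finish $o_2,\dots,o_{q+1}$. Hence $u=\frac12$.

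Now let agent 1 move $o_1$ to the position just after $o_{q+1}$.
The items $o_2,\dots,o_{q+1}$ are then eaten by $2q+1$ agents and are gone at time $s=q/(2q+1)$. At that time $1-s$ units of $o_1$ remain.
Agents $3,\dots,n$ still have $q+1$ items to eat before $o_1$, which is more than they can eat in time $\frac12$. So agents 1 and 2 split the rest of $o_1$ equally.
Thus $u'=s+\frac{1-s}2$, and
\[
\frac{u'}{u}=1+s=\frac32-\frac1{2(n-1)}\ \longrightarrow\ \frac32\qquad(n\to\infty).
\]
Both runs depend only on the reported orders. Strictly decreasing values close to the ones above therefore give ratios arbitrarily close to this one.
Together with Theorem~\ref{main}, this proves the theorem stated in the introduction.

\section{Conclusion}
The bound $\frac32$ follows from the fact that both runs consume the same amount of the delayed items.
Up to time $T$, a manipulation saves these items at a rate of at most one.
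Afterward, they are used up at a rate of at least two whenever the manipulator benefits.
The second eater need not be at the same item as the manipulator, but only somewhere in the delayed set. This is why no analysis of individual items is needed.

\end{document}
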